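\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tor}{\operatorname{tor}}

\title[Birman--Craggs homomorphisms from Ohtsuki invariants]{Birman--Craggs homomorphisms from Ohtsuki invariants and the $Y_4$-equivalence of homology cylinders}
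\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Birman--Craggs homomorphisms use the Rochlin invariant to detect the torsion in the first graded quotient of the $Y$-filtration on homology cylinders.
Faes, Massuyeau, and Sato asked for an analogue in degree three based on the second Ohtsuki invariant.
We construct one by comparing embeddings of a surface whose Seifert forms agree modulo $2$.
It identifies the torsion subgroup of $Y_3\mathcal{IC}/Y_4$ with an explicit module of affine functions on spin structures.
As a consequence, we characterize the $Y_4$-equivalence by the first two Ohtsuki invariants.
We also obtain non-trivial homomorphisms of this kind in every higher odd degree, and one of order $3$ in degree six.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with connected non-empty boundary.
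Set $H=H_1(\Sigma;\Z)$ and $\Hb=H\otimes\Z/2\Z$.
The monoid $\IC$ of homology cylinders over $\Sigma$ contains the Torelli group, and it carries the $Y$-filtration $\{Y_n\IC\}_n$ of Goussarov~\cite{Gou99} and Habiro~\cite{Hab00}.
One way to study it is through closed $3$-manifolds.
Given an orientation-preserving embedding $j$ of $\Sigma\times[-1,1]$ into an integral homology sphere $S$, we can replace its image by $M\in\IC$ and obtain a homology sphere $S(j,M)$.
For an invariant $v$ of homology spheres, we call the function
\[
v^M(j)=v(S(j,M))-v(S)
\]
the \emph{variation} of $v$.

Birman and Craggs~\cite{BiCr78} found that variations of the Rochlin invariant are homomorphisms on the Torelli group.
Johnson~\cite{Joh80,Joh85} showed that they depend only on the spin structure induced on $\Sigma$, and that they detect the torsion in the abelianization when $g\geq3$.
Massuyeau and Meilhan proved the corresponding result for $\IC/Y_2$ in \cite{MaMe03}.
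The next quotient $Y_2\IC/Y_3$ is torsion-free, and its relation to the Casson invariant $\lambda$ is known from \cite{Mor89,MaMe13}.

Torsion appears again in degree three.
Nozaki, Sato, and Suzuki~\cite{NSS22} determined the abelian group $Y_3\IC/Y_4$ by reducing the degree $4$ part of the LMO functor modulo $\Z$.
Faes, Massuyeau, and Sato~\cite{FMS26} recently described it as an $\Sp(H)$-module, and related the loop components of this reduction to Johnson homomorphisms and Reidemeister torsion.
At the end of their introduction they pose the following problem: relate these components to variations of an appropriate reduction of the second Ohtsuki invariant, in the way that the Birman--Craggs homomorphisms come from the Rochlin invariant.
The purpose of this paper is to solve this problem.

Let $1+\sum_{k\geq1}\lambda_k(S)(q-1)^k$ be the Ohtsuki series, so that $\lambda_1=6\lambda$, and set
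\[
\kappa=\tfrac{1}{24}\bigl(\lambda_2+3\lambda-18\lambda^2\bigr).
\]
This combination was also studied by Pitsch and Riba~\cite{PiRi} in connection with the Johnson filtration.
The definition of Birman and Craggs cannot be copied directly.
Indeed, $\kappa^M(j)$ is an integer for all $M\in Y_3\IC$ (Lemma~\ref{lem:integer}), while surgery along a clasper of degree $4$ can change it by $1$.
We will instead compare two embeddings.

Let $V_j$ denote the Seifert form of $j$, and let $\V$ be the set of all such forms on $H$.
It is an affine space over the group $\Hom(S^2H,\Z)$ of symmetric bilinear forms.
Each $V\in\V$ gives a quadratic refinement $q_V(x)=V(x,x)\bmod 2$ of the intersection form on $\Hb$, that is, a spin structure on $\Sigma$.
Let $\Aff$ be the space of affine $\Z/2\Z$-valued functions on the set of quadratic refinements.
It is spanned by $1$ and the functions $\bar x(q)=q(x)$ for $x\in H$.
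Define
\[
\mu\colon \Aff\otimes S^2\Hb\to S^3\Hb,\qquad \mu(1\otimes yz)=0,\quad \mu(\bar x\otimes yz)=xyz.
\]

\begin{theorem}
\label{thm:degree3}
Let $M\in Y_3\IC$ represent a torsion element of $Y_3\IC/Y_4$.
Then $\kappa^M(j)$ is an integer depending only on $V_j$, and there is a unique $\beta_3(M)\in\Aff\otimes S^2\Hb$ such that
\[
\kappa^M(V+2E)-\kappa^M(V)\equiv E\bigl(\beta_3(M)(q_V)\bigr)\pmod 2
\]
for all $V\in\V$ and $E\in\Hom(S^2H,\Z)$.
This defines an isomorphism of $\Sp(H)$-modules
\[
\beta_3\colon\tor(Y_3\IC/Y_4)\xrightarrow{\ \cong\ }\Ker\mu.
\]
\end{theorem}

The linear part of $\beta_3$ corresponds to the tree part of the LMO functor modulo $\Z$.
When it vanishes, the remaining constant corresponds to the one-loop part (Corollary~\ref{cor:loop}).
By \cite[Theorem~E]{FMS26}, every value of $\beta_3$ is attained on the third term of the lower central series of the Torelli group if $g\geq4$.

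Theorem~\ref{thm:degree3} leads to a description of the $Y_4$-equivalence which uses nothing but two numerical invariants of closed manifolds.
The criterion given in \cite{FMS26} involves, in contrast, the action on a nilpotent quotient of $\pi_1\Sigma$ and a non-commutative Reidemeister torsion.

\begin{theorem}
\label{thm:Y4}
Two homology cylinders $M$ and $M'$ are $Y_4$-equivalent if and only if $\lambda^M=\lambda^{M'}$ and the function $j\mapsto\kappa^M(j)-\kappa^{M'}(j)$ is a polynomial with integer coefficients in the entries of $V_j$.
\end{theorem}

The construction is not limited to degree three.
Let $\kappa_k$ be the $k$th coefficient of the logarithm of the Ohtsuki series, normalized as in \eqref{eq:kappa}, so that $\kappa_2=\kappa$.
We write $\sg_n$ for the clasper surgery map, and $O(a_1,\dots,a_n)$ for the circle with $n$ legs colored by $a_1,\dots,a_n$.

\begin{theorem}
\label{thm:odd}
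Let $n=2k-1\geq3$.
If $M\in Y_n\IC$ represents a torsion element of $Y_n\IC/Y_{n+1}$, then $\kappa_k^M(j)$ is an integer depending only on $V_j$.
The formula
\begin{equation}
\label{eq:beta}
\kappa_k^M(V+2E)-\kappa_k^M(V)\equiv E\bigl(\beta_n(M)(V)\bigr)\pmod 2
\end{equation}
defines an $\Sp(H)$-equivariant homomorphism
\[
\beta_n\colon\tor(Y_n\IC/Y_{n+1})\to\operatorname{Map}(\V,S^2\Hb).
\]
It is non-zero on $\sg_n(O(a_1,\dots,a_{k-1},b,a_{k-1},\dots,a_1))$ for any colors.
\end{theorem}

We do not claim that $\beta_n$ is injective for $n\geq5$.
In Theorem~\ref{thm:three}, we compare Seifert forms that agree modulo $3$, and thereby detect elements of order $3$ in $Y_6\IC/Y_7$ found in \cite{NSS24}.

Our proofs use three earlier results: the surgery formula of \cite{NSS22} for the LMO functor modulo $\Z$, the order of $\tor(Y_3\IC/Y_4)$ computed there, and the splitting formula for the LMO invariant.
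Expressing a variation as a polynomial in linking numbers goes back to Morita~\cite{Mor89}.
The new point is that a torsion element gives an integer-valued polynomial whose coefficients are not integers, and that in degree three this defect is a complete invariant.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} collects the results that we quote.
In Section~\ref{sec:hom}, we construct the homomorphisms and prove Theorem~\ref{thm:odd}.
Theorems~\ref{thm:degree3} and \ref{thm:Y4} are proved in Section~\ref{sec:deg3}.

\section{Preliminaries}
\label{sec:prelim}
In this section, we fix notation and state the known facts used later.
Details can be found in \cite{Hab00,GGP01,CHM08,NSS22}.

\subsection{Homology cylinders and claspers}
A \emph{homology cylinder} is a compact oriented $3$-manifold whose boundary is identified with that of $\Sigma\times[-1,1]$, such that the two inclusions of $\Sigma$ induce the same isomorphism on integral homology.
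Stacking makes their diffeomorphism classes a monoid $\IC$, whose unit we denote by $1$.
For $g=0$, this is the monoid of homology spheres.

The \emph{degree} of a graph clasper is its number of trivalent vertices, and a \emph{$Y$-graph} is a connected graph clasper of degree $1$.
Surgeries along connected graph claspers of degree $n$ generate the \emph{$Y_n$-equivalence}, and $Y_n\IC$ is the class of $1$.
We have $Y_1\IC=\IC$, each $\IC/Y_n$ is a group, and $Y_n\IC/Y_{n+1}$ is a finitely generated abelian group \cite{Gou99,Hab00}.
The conjugation action of the mapping class group on $Y_n\IC/Y_{n+1}$ factors through $\Sp(H)$.

For a graph clasper $G$ in $M$, set $[M,G]=\sum_{G'}(-1)^{|G'|}M_{G'}$, where $G'$ ranges over the sets of components of $G$.
Let $\F_n\subset\Z\IC$ be the span of these elements with $\deg G\geq n$.
Then $\F_m\F_n\subset\F_{m+n}$, and $M-M'\in\F_n$ whenever $M$ and $M'$ are $Y_n$-equivalent.
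In particular,
\begin{equation}
\label{eq:additive}
MM'-1\equiv(M-1)+(M'-1)\mod\F_{2n}\qquad(M,M'\in Y_n\IC).
\end{equation}

\subsection{Jacobi diagrams and the LMO functor}
Fix a system of meridians and parallels on $\Sigma$.
We call their $2g$ homology classes \emph{colors}, and write $x^\ast$ for the color whose curve meets that of $x$.
Let $\A^c_n$ be the abelian group generated by connected Jacobi diagrams with $n$ trivalent vertices and with colored legs, modulo the AS, IHX, and self-loop relations.
It decomposes as $\bigoplus_l\A^c_{n,l}$ according to the first Betti number $l$.
A diagram in $\A^c_{n,l}$ has $n+2-2l$ legs.

A diagram $J$ is realized by a graph clasper in $\Sigma\times[-1,1]$ whose leaves are parallel copies of the chosen curves, with all the meridians near one level and all the parallels near another.
Surgery gives a homomorphism $\sg_n\colon\A^c_n\to Y_n\IC/Y_{n+1}$, which is surjective for $n\geq2$.

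Let $z_n(M)\in\A^c_n\otimes\Q$ be the degree $n$ part of $\log\widetilde Z^Y(M)$, where $\widetilde Z^Y$ is the LMO homomorphism of Cheptea, Habiro, and Massuyeau~\cite{CHM08}.
We need the following properties; see \cite[Theorem~7.11 and Section~8]{CHM08}.
\begin{enumerate}
\item[(Z1)] If $z_i$ vanishes on $M$ and $M'$ for all $i<n$, then the same holds for $MM'$, and $z_n(MM')=z_n(M)+z_n(M')$.
\item[(Z2)] The map $z_i$ vanishes on $Y_n\IC$ for $i<n$, and $z_n$ induces an isomorphism $(Y_n\IC/Y_{n+1})\otimes\Q\to\A^c_n\otimes\Q$.
For $J\in\A^c_{n,l}$, one has $z_n(\sg_n(J))=\pm J$ with a sign depending only on $n$ and $l$.
\end{enumerate}

Consider three operations on the legs of a connected diagram $J$.
For a leg $v$ of color $x$, let $d_vJ$ be obtained by replacing $v$ with two adjacent parallel legs of color $x$.
Let $y_vJ$ be obtained by replacing the end of $v$ with a trivalent vertex carrying two legs of colors $x$ and $x^\ast$.
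For two legs $u,v$ of the same color $x$, let $m_{u,v}J$ be obtained by joining their ends at a trivalent vertex carrying one leg of color $x$.
Set
\[
\delta(J)=\sum_v(d_vJ+y_vJ)+\sum_{\{u,v\}}m_{u,v}J.
\]
The cyclic orders at the new vertices are irrelevant, since we use $\delta(J)$ only modulo $2$.

\begin{theorem}[{\cite[Theorem~1.1]{NSS22}}]
\label{thm:NSS}
The map $z_{n+1}$ induces a homomorphism $Y_n\IC/Y_{n+1}\to\A^c_{n+1}\otimes\Q/\Z$, which sends $\sg_n(J)$ to $\frac12\delta(J)$.
\end{theorem}

The torsion in low degrees is known to be as follows.
\begin{enumerate}
\item[(T1)] A torsion element $M$ of $\IC/Y_2$ is trivial if $\lambda^M(j)$ is even for all $j$, that is, if its Birman--Craggs homomorphism vanishes \cite{MaMe03}.
\item[(T2)] The group $Y_2\IC/Y_3$ is torsion-free \cite{MaMe13}.
\item[(T3)] The group $\tor(Y_3\IC/Y_4)$ is a $\Z/2\Z$-vector space of dimension $r(r+1)(2r+1)/6$, where $r=2g$.
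See \cite{NSS22} or \cite[Theorem~D]{FMS26}.
\end{enumerate}

\subsection{Invariants of homology spheres}
By a \emph{weight system of order $k$} we mean a $\Z$-valued function $w$ on vertex-oriented trivalent graphs with $2k$ vertices which satisfies the AS and IHX relations and vanishes on disconnected graphs.
Applying $w$ to the LMO invariant~\cite{LMO98}, we obtain a $\Q$-valued invariant $v_w$ of homology spheres.

\begin{theorem}
\label{thm:splitting}
Let $G$ be a graph clasper in a homology sphere $S$.
If $\deg G>2k$, then $v_w([S,G])=0$.
If $\deg G=2k$, then
\[
v_w([S,G])=\pm\sum_\pi w(G/\pi)\prod_{\{L,L'\}\in\pi}\Lk(L,L').
\]
Here $\pi$ ranges over the perfect matchings of the leaves of $G$, and $G/\pi$ is the trivalent graph obtained by gluing the matched legs.
If $G$ is an oriented surface and the vertices and leaves are oriented accordingly, the sign depends only on the numbers of vertices, edges, and components.
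\end{theorem}

For a union of $Y$-graphs, this is the splitting formula of \cite{Mas14} applied to Borromean surgeries; see also \cite{Gar02,AuLe05}.
The general case follows by cutting each internal edge into a Hopf pair of leaves.
This changes $[S,G]$ only by a sign, and each new leaf links its partner once and links no other leaf.

A \emph{Tait coloring} of a trivalent graph $\Gamma$ is a labeling of its edges by $1,2,3$ such that the three half-edges at each vertex have distinct labels.
Its sign is the product over the vertices of the signs of the resulting permutations.
The signed count $W(\Gamma)$ is the weight system of the Lie algebra $(\mathbb{R}^3,\times)$; see \cite{CDM12}.
Permutations of the labels act freely on Tait colorings.
They preserve signs, since the number of vertices is even.
Hence we can define a weight system of order $k$ by
\[
w_k(\Gamma)=W(\Gamma)/6\qquad\text{for connected $\Gamma$ with $2k$ vertices.}
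\]
Ohtsuki~\cite{Oht00} proved that the $\mathfrak{sl}_2$ weight system sends the LMO invariant to the Ohtsuki series at $q=e^h$.
On a graph with $2k$ vertices, this weight system equals $(\pm2h)^kW$, where the sign is a matter of convention.
Therefore, if we write
\begin{equation}
\label{eq:kappa}
\log\Bigl(1+\sum_{k\geq1}\lambda_k\,(e^h-1)^k\Bigr)=6\sum_{k\geq1}\kappa_k\,(2h)^k,
\end{equation}
then $\kappa_k=\pm v_{w_k}$.
Expanding the left-hand side gives $\kappa_1=\lambda/2$ and $\kappa_2=\kappa$.

We have $w_1=\pm1$ on the theta graph and $w_2=\pm1$ on the complete graph $K_4$.
Any other connected trivalent graph with four vertices either has a self-loop, and hence no Tait coloring, or is a square with two opposite sides doubled, which has twelve.
Thus
\begin{equation}
\label{eq:K4}
w_2(\Gamma)\text{ is odd}\iff\Gamma\cong K_4.
\end{equation}

\subsection{Seifert forms}
The Seifert form of an embedding $j$ is given by
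\[
V_j(x,y)=\Lk\bigl(j(x\times\{-1\}),j(y\times\{1\})\bigr).
\]
Its skew-symmetrization is independent of $j$.
Regard $\Sigma$ as a disk with bands.
By twisting the bands and passing them through each other, we can add any symmetric form to $V_j$.
Hence $\V$ is an affine space over $\Hom(S^2H,\Z)$, and all its elements are realized in $S^3$.

For colors $x$ and $y$, let $\ell_{xy}=\ell_{yx}$ be the linking number in $S$ of two distinct leaves of these colors in a clasper defining $\sg_n$.
It equals $V_j(x,y)$ or $V_j(y,x)$ according to the levels of the two leaves.
The functions $\ell_{xy}$, indexed by unordered pairs of possibly equal colors, are coordinates on $\V$.
They satisfy
\[
\ell_{xy}(V+E)=\ell_{xy}(V)+E(xy),\qquad \ell_{xx}(V)\equiv q_V(x)\pmod2.
\]
Let $V_0$ denote the origin of these coordinates.
The ring $R=\Z[\ell_{xy}]$ is the ring of polynomials with integer coefficients in the entries of $V$.
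For $P\in R$, set
\[
dP(V)=\sum_{\{x,y\}}\frac{\partial P}{\partial\ell_{xy}}(V)\,xy\in S^2H.
\]
The binomial theorem gives, for any prime $p$,
\begin{equation}
\label{eq:Taylor}
\tfrac1p\bigl(P(V+pE)-P(V)\bigr)\equiv E(dP(V))\pmod p.
\end{equation}

\section{Homomorphisms induced by invariants of homology spheres}
\label{sec:hom}
In this section, we express variations by means of the LMO functor, and then extract their non-integral parts.

\subsection{Variations as polynomials}
Let $w$ be a weight system of order $k$.
For a diagram $J$ with $2k$ trivalent vertices, define its \emph{contraction} by
\[
C_w(J)=\sum_\pi w(J/\pi)\prod_{\{u,v\}\in\pi}\ell_{c(u)c(v)},
\]
where $\pi$ ranges over the perfect matchings of the legs and $c(u)$ is the color of $u$.
This gives a homomorphism $C_w\colon\A^c_{2k}\to R$.
It maps $\A^c_{2k,l}$ to homogeneous polynomials of degree $k+1-l$.

\begin{proposition}
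\label{prop:polynomial}
There is a homomorphism $C'_w\colon\A^c_{2k}\to R$, equal to $\pm C_w$ on each $\A^c_{2k,l}$, with the following property.
If $M\in Y_{k+1}\IC$ satisfies $z_i(M)=0$ for all $i<2k$, then
\[
v_w^M(j)=C'_w(z_{2k}(M))(V_j)
\]
for every embedding $j$.
\end{proposition}

\begin{proof}
Fix $j$.
By Theorem~\ref{thm:splitting}, the linear extension of $M\mapsto v_w(S(j,M))$ vanishes on $\F_{2k+1}$.
It follows from \eqref{eq:additive} that $M\mapsto v_w^M(j)$ is additive on $Y_{k+1}\IC$ and invariant under the $Y_{2k+1}$-equivalence.
Theorem~\ref{thm:splitting} also shows that its value on $\sg_{2k}(J)$ is $\pm C_w(J)(V_j)$ for $J\in\A^c_{2k,l}$, with a sign depending only on $k$ and $l$.
Combine this sign with the one in (Z2) to define $C'_w$.
Since $\sg_{2k}$ is surjective, the formula holds on $Y_{2k}\IC$.

Now let $M$ be as in the statement.
Suppose that a positive power of $M$ lies in $Y_i\IC$ with $i<2k$.
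Its class in $Y_i\IC/Y_{i+1}$ is a torsion element by (Z1) and (Z2), so a further power lies in $Y_{i+1}\IC$.
Hence $M^m\in Y_{2k}\IC$ for some $m\geq1$.
Both sides of the formula are multiplied by $m$ when $M$ is replaced with $M^m$, which proves the assertion.
\end{proof}

\begin{lemma}
\label{lem:integer}
If $k\geq2$ and $M\in Y_{2k-1}\IC$, then $v_w^M(j)\in\Z$.
\end{lemma}

\begin{proof}
The homology spheres $S(j,M)$ and $S$ are $Y_{2k-1}$-equivalent.
In genus $0$, the group $\A^c_{2k-1}$ is trivial because a trivalent graph has an even number of vertices.
By the surjectivity of $\sg_{2k-1}$, the two spheres are therefore $Y_{2k}$-equivalent.
Each surgery of degree $2k$ changes $v_w$ by an integer, by Theorem~\ref{thm:splitting}.
\end{proof}

\subsection{Definition of $\beta_n$}
From now on we write $C$ for $C_{w_k}$.

\begin{proposition}
\label{prop:formula}
Let $n=2k-1\geq3$, and suppose that $M\in Y_n\IC$ represents a torsion element $\sg_n(J)$, where $J\in\A^c_n$.
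Then $2\kappa_k^M$ is given by a polynomial $P_M\in R$, and
\[
P_M\equiv C(\delta(J))\mod 2R.
\]
Moreover, $\beta_n(M)=dP_M\bmod 2$ is the unique map satisfying \eqref{eq:beta}, and $\beta_n$ is an $\Sp(H)$-equivariant homomorphism on $\tor(Y_n\IC/Y_{n+1})$.
\end{proposition}

\begin{proof}
We have $n\geq k+1$, and $z_i(M)=0$ for $i\leq n$ by (Z2).
Hence Proposition~\ref{prop:polynomial} gives $2\kappa_k^M=\pm C'_{w_k}(2z_{2k}(M))$.
By Theorem~\ref{thm:NSS}, $2z_{2k}(M)$ is the image of an element of $\delta(J)+2\A^c_{2k}$.
This proves the first assertion.
It also shows that $P_M\bmod2R$ depends only on the class of $M$, and does so additively.

Equation \eqref{eq:beta} now follows from \eqref{eq:Taylor} with $p=2$.
It determines $\beta_n(M)$ because the forms $E$ separate the elements of $S^2\Hb$.
Finally, let $f\cdot M$ denote the transform of $M$ by a mapping class $f$.
Then
\[
S(j,f\cdot M)=S(j\circ(f\times\mathrm{id}),M),
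\]
and the Seifert form of $j\circ(f\times\mathrm{id})$ is $f^\ast V_j$.
Thus \eqref{eq:beta} gives $\beta_n(f\cdot M)(V)=f_\ast\bigl(\beta_n(M)(f^\ast V)\bigr)$.
\end{proof}

\subsection{Symmetric diagrams}
Call a connected diagram $J$ \emph{symmetric} if it has a color-preserving involution $\rho$ which fixes exactly one leg $v$ and reverses the cyclic order at an odd number of trivalent vertices.
Then $2J=0$ by the AS relation.

\begin{lemma}
\label{lem:symmetric}
For a symmetric diagram $J$,
\[
C(\delta(J))\equiv C(d_vJ)+\sum_{\{u,\rho u\}}C(m_{u,\rho u}J)\mod 2R,
\]
where the sum is over the pairs of legs exchanged by $\rho$.
\end{lemma}

\begin{proof}
The involution permutes the terms of $\delta(J)$, and two terms that it exchanges agree up to sign.
The fixed terms are those in the statement together with $y_vJ$.
Extending $\rho$ by the identity on the new part of $y_vJ$, we see that $2y_vJ=0$.
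Since $R$ is torsion-free, $C(y_vJ)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Lemma~\ref{lem:integer} and Proposition~\ref{prop:formula}, only the last assertion remains.
The diagram $J=O(a_1,\dots,a_{k-1},b,a_{k-1},\dots,a_1)$ is symmetric.
Let $M$ represent $\sg_n(J)$.
Let $E$ be the form with $E(xy)=1$ for all colors $x,y$, and set $p(t)=P_M(V_0+tE)$.
By Lemma~\ref{lem:symmetric},
\[
p(t)\equiv c\,t^k+c'\,t^{k-1}\mod 2\Z[t],
\]
where $c'\in\Z$, and $c$ is the sum of the values of $w_k$ over all perfect matchings of a circle with $2k$ legs.

Let $X$ be a standard Gaussian vector in $\mathbb{R}^3$.
By Wick's formula, $\pm6c$ is the expectation of
\[
\operatorname{tr}\bigl((\operatorname{ad}X)^{2k}\bigr)=2(-1)^k|X|^{2k}.
\]
The expectation of $|X|^{2k}$ is $(2k+1)!!$, so $c=\pm(2k+1)!!/3$ is odd.
Lemma~\ref{lem:integer} says that $p(1)$ is even, and hence $c'$ is odd as well.
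We conclude that
\[
E\bigl(\beta_n(M)(V_0+E)\bigr)\equiv p'(1)\equiv k+(k-1)\equiv1\pmod2.\qedhere
\]
\end{proof}

\subsection{Torsion elements of order three}
We quote the following results from \cite[Sections~3.1 and 4.2]{NSS24}.
\begin{enumerate}
\item[(a)] The group $\tor(Y_6\IC/Y_7)$ is annihilated by $3$, and $z_8$ induces a homomorphism $Y_6\IC/Y_7\to\A^c_8\otimes\Q/\frac12\Z$.
\item[(b)] For distinct colors $a$ and $b$, the summand of $\A^c_{8,4}$ with legs $a,b$ is free on two diagrams $P_1$ and $P_2$.
Gluing the two legs maps it isomorphically onto $\A^c_{8,5}$ after tensoring with $\Q$.
\item[(c)] There is a torsion element $\theta_{a,b}\in Y_6\IC/Y_7$ whose image in $\A^c_{8,4}\otimes\Q/\frac12\Z$ is $\frac16(P_1-P_2)$.
It is denoted there by $\sg_6(\theta(a,b;a;a))$.
\end{enumerate}
Every connected trivalent graph has a non-separating edge, so the gluing map in (b) is surjective over $\Z$.
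Hence the glued graphs $\widehat P_1$ and $\widehat P_2$ form a basis of $\A^c_{8,5}/{\tor}$.
They do not depend on $a$ and $b$.
Let $w$ be the weight system of order $4$ with $w(\widehat P_1)=1$ and $w(\widehat P_2)=0$.

\begin{theorem}
\label{thm:three}
Each element of $\tor(Y_6\IC/Y_7)$ has a representative $M$ with $z_7(M)=0$.
For such $M$, the variation $v_w^M(j)$ depends only on $V_j$, and
\[
2\bigl(v_w^M(V+3E)-v_w^M(V)\bigr)\equiv E(\gamma(M)(V))\pmod3
\]
defines a homomorphism
\[
\gamma\colon\tor(Y_6\IC/Y_7)\to\operatorname{Map}(\V,S^2H\otimes\Z/3\Z).
\]
It satisfies $\gamma(\theta_{a,b})(V_0)=\pm ab$.
\end{theorem}

\begin{proof}
Let $M_0$ be any representative.
The class of $z_7(M_0)$ in $\A^c_7\otimes\Q/\Z$ is annihilated by $2$ by Theorem~\ref{thm:NSS}, and by $3$ by (a).
Hence it is zero, and (Z2) provides $N\in Y_7\IC$ with $z_7(N)=-z_7(M_0)$.
Since $z_6(M_0)=0$, we may take $M=M_0N$ by (Z1).

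Proposition~\ref{prop:polynomial} gives $v_w^M=C'_w(z_8(M))$.
By (a), $P=6v_w^M$ lies in $R$, and its class modulo $3R$ depends only on the class of $M$ and does so additively.
Equation \eqref{eq:Taylor} with $p=3$ shows that $\gamma(M)=dP\bmod 3$.
The value of $dP$ at $V_0$ is the linear part of $P$, which comes from diagrams with two legs.
Therefore, (c) yields $\gamma(\theta_{a,b})(V_0)=\pm w(\widehat P_1-\widehat P_2)\,ab=\pm ab$.
\end{proof}

\section{Computation in degree three}
\label{sec:deg3}
In this section, we determine $\beta_3$ and apply it to the $Y_4$-equivalence.

\subsection{The torsion subgroup of $Y_3\IC/Y_4$}
Let $T(a,b,c,b,a)$ be the tree with three trivalent vertices in a row, where the middle one carries a leg of color $c$ and each of the others carries legs of colors $a$ and $b$.
Both this tree and $O(a,b,a)$ are symmetric.
In the next lemma, the colors need not be distinct.

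\begin{lemma}
\label{lem:values}
The following congruences hold modulo $2R$:
\begin{align*}
C(\delta(O(a,b,a)))&\equiv\ell_{ab}^2+\ell_{ab},\\
C(\delta(T(a,b,c,b,a)))&\equiv\ell_{aa}(\ell_{bc}^2+\ell_{bc})+\ell_{bb}(\ell_{ac}^2+\ell_{ac}).
\end{align*}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:symmetric}.
By \eqref{eq:K4}, it suffices to list the matchings that produce $K_4$.
For a circle with four legs, the only such matching joins opposite legs, so
\[
C(O(x_1,x_2,x_3,x_4))\equiv\ell_{x_1x_3}\ell_{x_2x_4}.
\]

First let $J=O(a,b,a)$.
Doubling the fixed leg gives $O(a,b,b,a)$, which contributes $\ell_{ab}^2$.
Merging the other two legs gives $K_4$ with one edge cut into legs of colors $a$ and $b$, which contributes $\ell_{ab}$.

Next let $J=T(a,b,c,b,a)$.
Doubling the fixed leg gives a tree with trivalent vertices $p_1,p_2,p_3,p_4$ in a row.
Here $p_1$ and $p_4$ carry legs $a,b$, while $p_2$ and $p_3$ each carry a leg $c$.
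To obtain $K_4$, we must create the edges $p_1p_3$, $p_2p_4$, and $p_1p_4$.
There are two choices of the leg at $p_1$ to be joined to $p_3$, and two of the leg at $p_4$ to be joined to $p_2$.
The four matchings contribute
\[
\ell_{ac}^2\ell_{bb}+2\ell_{ac}\ell_{bc}\ell_{ab}+\ell_{bc}^2\ell_{aa}.
\]
Merging the two pairs of exchanged legs gives $O(b,c,b,a)$ and $O(a,c,a,b)$.
They contribute $\ell_{bb}\ell_{ac}$ and $\ell_{aa}\ell_{bc}$, respectively.
\end{proof}

Thus, modulo polynomials with integer coefficients, the variations of $\kappa$ for these two diagrams are
\[
\binom{V(a,b)}{2}\qquad\text{and}\qquad V(a,a)\binom{V(b,c)}{2}+V(b,b)\binom{V(a,c)}{2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:degree3}]
For any coordinate $\ell=\ell_{xy}$ and any $F\in R$, we have
\[
d\bigl(F\cdot(\ell^2+\ell)\bigr)=(\ell^2+\ell)\,dF+(2\ell+1)F\,xy\equiv F\,xy\pmod2
\]
at each point of $\V$.
Hence Proposition~\ref{prop:formula} and Lemma~\ref{lem:values} give
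\begin{equation}
\label{eq:values}
\begin{split}
\beta_3(\sg_3(O(a,b,a)))&=1\otimes ab,\\
\beta_3(\sg_3(T(a,b,c,b,a)))&=\bar a\otimes bc+\bar b\otimes ac.
\end{split}
\end{equation}
Here we regard $\Aff\otimes S^2\Hb$ as a submodule of $\operatorname{Map}(\V,S^2\Hb)$ through the surjection $V\mapsto q_V$.

The elements $1\otimes yz$ and $\bar x\otimes yz$, for colors $x,y,z$, form a basis of $\Aff\otimes S^2\Hb$.
The map $\mu$ annihilates the former and sends the latter onto the monomial basis of $S^3\Hb$.
Two distinct elements of the latter kind with the same image have the form $\bar a\otimes bc$ and $\bar b\otimes ac$.
Therefore, the values in \eqref{eq:values} span $\Ker\mu$, and
\[
\dim\Ker\mu=(r+1)\binom{r+1}{2}-\binom{r+2}{3}=\frac{r(r+1)(2r+1)}{6},
\]
where $r=2g$.
By (T3), the image of $\beta_3$ contains a subgroup with as many elements as $\tor(Y_3\IC/Y_4)$.
It follows that $\beta_3$ is injective with image $\Ker\mu$.
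The remaining assertions are contained in Theorem~\ref{thm:odd}.
\end{proof}

\subsection{Comparison with the loop components}
For $M\in\tor(Y_3\IC/Y_4)$, let $\bar z_{4,l}(M)\in\A^c_{4,l}\otimes\Q/\Z$ denote the $l$-loop component of $z_4(M)$ modulo $\Z$.
Write
\[
\beta_3(M)=\sum_{\{x,y\}}\Bigl(b_{xy}+\sum_ub_{u,xy}\,\bar u\Bigr)\otimes xy,
\]
where $u,x,y$ are colors and the coefficients lie in $\Z/2\Z$.

\begin{corollary}
\label{cor:loop}
In $R\otimes\Q/\Z$, we have
\[
C(\bar z_{4,0}(M))=\frac12\sum_{u,\{x,y\}}b_{u,xy}\,\ell_{uu}\ell_{xy}^2.
\]
Moreover, $\bar z_{4,0}(M)=0$ if and only if $\beta_3(M)$ is constant.
In that case,
\[
C(\bar z_{4,1}(M))=\frac12\sum_{\{x,y\}}b_{xy}\,\ell_{xy}^2,
\]
and $\bar z_{4,1}(M)=0$ if and only if $\beta_3(M)=0$.
\end{corollary}

\begin{proof}
By the preceding proof, the two families in \eqref{eq:values} generate the torsion subgroup.
Lemma~\ref{lem:values} therefore implies
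\[
P_M\equiv\sum_{\{x,y\}}\Bigl(b_{xy}+\sum_ub_{u,xy}\,\ell_{uu}\Bigr)(\ell_{xy}^2+\ell_{xy})\mod 2R.
\]
The two formulas are its homogeneous parts of degrees $3$ and $2$, and the monomials in each of them are distinct.
This proves both ``only if'' statements.
If $\beta_3(M)$ is constant, then the injectivity of $\beta_3$ shows that $M$ is a sum of elements $\sg_3(O(a,b,a))$.
Since $\delta$ does not decrease the first Betti number, $\bar z_{4,0}(M)=0$.
If $\beta_3(M)=0$, then $M$ is trivial in $Y_3\IC/Y_4$.
\end{proof}

\subsection{The $Y_4$-equivalence}
It remains to detect the elements of infinite order in degrees at most $3$.
Let $\mathsf{Y}$ be the diagram with one trivalent vertex and three legs of new colors $\xi_1,\xi_2,\xi_3$.
For $J\in\A^c_n$, set
\[
D(J)=
\begin{cases}
C(J\sqcup\mathsf{Y})&\text{if $n=1,3$,}\\
C(J)&\text{if $n=2$.}
\end{cases}
\]
This is a polynomial in the variables $\ell_{xy}$ and $\ell_{x\xi_i}$.
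The variables $\ell_{\xi_i\xi_{i'}}$ do not occur, because a weight system vanishes on graphs with self-loops.

\begin{lemma}
\label{lem:injective}
For $n=1,2,3$, the map $D$ is injective on $\A^c_n\otimes\Q$.
\end{lemma}

\begin{proof}
Diagrams with different Betti numbers give polynomials of different degrees, so we may treat each $\A^c_{n,l}\otimes\Q$ separately.
As functors of $H\otimes\Q$, the non-zero ones are the Schur functors of the following partitions:
\[
\begin{array}{c|cccccc}
(n,l)&(1,0)&(2,0)&(2,1)&(2,2)&(3,0)&(3,1)\\ \hline
\text{partition}&(1,1,1)&(2,2)&(2)&\emptyset&(3,1,1)&(1,1,1)
\end{array}
\]
For $l=0$, this follows from the rational identification with the kernel of the bracket $H\otimes L_{n+1}\to L_{n+2}$ in the free Lie algebra~\cite{Lev02}.
For $l=1$, the module is spanned by circles with legs, modulo the dihedral symmetry.
Diagrams with one leg vanish \cite[Lemma~5.30]{CDM12}.

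The map $D$ is natural in $H\otimes\Q$ if we regard $\ell_{xy}$ as $xy\in S^2H$, and $\ell_{x\xi_i}$ as $x$ in an $i$th copy of $H$.
Since Schur functors are simple, it suffices to show that $D$ is non-zero on each of them when $g$ is large.
Take a diagram whose legs have distinct colors, choosing a circle with legs when $l=1$ and the theta graph when $l=2$.
Then different matchings give different monomials.
In each case, some matching produces the theta graph (for $n=1,2$) or $K_4$ (for $n=3$), and its coefficient is $\pm1$.
\end{proof}

\begin{lemma}
\label{lem:test}
Let $n=2k-1\in\{1,3\}$ and $N\in Y_n\IC$.
Let $X\in\Z\IC$ be congruent to $N-1$ modulo $\F_{n+1}$.
If $\kappa_k(S(j,X))$ depends only on $V_j$, then $N$ represents a torsion element of $Y_n\IC/Y_{n+1}$.
\end{lemma}

\begin{proof}
Take an embedding $j$ into $S^3$ and a $Y$-graph $G$ disjoint from its image.
Let $j'$ be the induced embedding into $S^3_G$.
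Surgery along $G$ preserves linking numbers, so $V_{j'}=V_j$.
Consider the linear function
\[
\phi(X')=\kappa_k(S(j,X'))-\kappa_k(S(j',X'))\qquad(X'\in\Z\IC).
\]
It vanishes on $\F_{n+1}$ by Theorem~\ref{thm:splitting}, and on $X$ by assumption.
Hence $\phi(N-1)=0$.

By \eqref{eq:additive}, $N'\mapsto\phi(N'-1)$ is a homomorphism on $Y_n\IC/Y_{n+1}$.
Theorem~\ref{thm:splitting} shows that its value on $\sg_n(J)$ is $\pm D(J)$, where $\ell_{x\xi_i}$ is the linking number of $x$ with the $i$th leaf of $G$.
By varying $j$ and $G$, we can assign arbitrary integers to all the variables.
Thus (Z2) implies that $D$ annihilates each loop component of $z_n(N)$.
Lemma~\ref{lem:injective} gives $z_n(N)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y4}]
Since $\IC/Y_5$ is a group, we can choose $N$ such that $M$ is $Y_5$-equivalent to $M'N$.
Then $M$ and $M'$ are $Y_4$-equivalent exactly when $N\in Y_4\IC$.
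We have
\begin{equation}
\label{eq:difference}
M-M'\equiv(N-1)+(M'-1)(N-1)\mod\F_5.
\end{equation}
In particular, if $N\in Y_n\IC$ with $n\leq4$, then $M-M'\equiv N-1$ modulo $\F_{n+1}$.

Suppose first that $N\in Y_4\IC$.
Then $\lambda^M=\lambda^{M'}$ and $\kappa^M-\kappa^{M'}=\kappa^N$.
The element $z_4(N)$ lies in the image of $\A^c_4$ by (Z2) and the surjectivity of $\sg_4$.
Hence $\kappa^N\in R$ by Proposition~\ref{prop:polynomial}.

Conversely, suppose that $\lambda^M=\lambda^{M'}$ and $\kappa^M-\kappa^{M'}\in R$.
Lemma~\ref{lem:test}, applied to $X=M-M'$ with $n=1$, shows that $N$ is a torsion element of $\IC/Y_2$.
The invariant $\lambda=2\kappa_1$ takes even values on $\F_2$ by Theorem~\ref{thm:splitting}.
Thus $\lambda^N$ is even, and (T1) gives $N\in Y_2\IC$.

Now $\lambda^N=\lambda^M-\lambda^{M'}=0$.
Proposition~\ref{prop:polynomial} and Lemma~\ref{lem:injective} imply $z_2(N)=0$, so $N\in Y_3\IC$ by (T2).

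Applying Lemma~\ref{lem:test} with $n=3$, we find $m\geq1$ with $N^m\in Y_4\IC$.
By \eqref{eq:additive}, $m(N-1)\in\F_4$, and hence $m(M'-1)(N-1)\in\F_5$.
Since $\kappa$ takes values in $\Q$, the last term of \eqref{eq:difference} does not contribute to it.
Therefore, $\kappa^N=\kappa^M-\kappa^{M'}$ belongs to $R$.
This means that $\beta_3(N)=0$, and Theorem~\ref{thm:degree3} gives $N\in Y_4\IC$.
\end{proof}

\begin{remark}
For $g\geq2$, the variations of $\lambda$ and $\kappa$ do not determine the $Y_5$-equivalence class.
Indeed, $\A^c_{4,0}\otimes\Q$ contains the Schur functor of $(3,1,1,1)$.
The contraction takes values in $S^3(S^2H)\otimes\Q$, whose summands correspond to $(6)$, $(4,2)$, and $(2,2,2)$.
Hence there is $J\in\A^c_{4,0}$ of infinite order with $C(J)=0$.
A representative $N$ of $\sg_4(J)$ satisfies $\lambda^N=\kappa^N=0$, but does not lie in $Y_5\IC$.
\end{remark}

\end{document}
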